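\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rad}{\breve{X}}
\newcommand{\Tan}{\mathscr{P}}
\newcommand{\Full}{\mathscr{Z}}
\newcommand{\eps}{\mathring{\epsilon}}
\newcommand{\alp}{\mathring{\alpha}}
\newcommand{\Ast}{\mathring{A}_{*}}
\newcommand{\dth}[1]{\partial_{\vartheta^{#1}}}
\newcommand{\Tor}{\mathbb{T}^{n-1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ff}{\mathrm{f}}

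\begin{document}

\title[Shock formation via the flow map]{A short proof of stable shock formation for transport equations coupled to symmetric hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $n\geq 1$ spatial dimensions, Speck proved that shocks form stably for a quasilinear transport equation fully coupled to a slower symmetric hyperbolic subsystem. We give a short, self-contained proof of his theorem, with the same number of derivatives and the same smallness conditions. We take the flow map of the transport operator as the unknown. The transport variable is then a given function, the geometric quantities are algebraic in the differential of the flow map, and the problem reduces to an ODE in time coupled to a non-degenerate symmetric hyperbolic evolution in the eikonal function. One energy estimate, commuted only with coordinate derivatives, closes the argument. It also shows that the solution is $C^\infty$ in geometric coordinates up to and including the time of the shock.
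\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:INTRO}

A smooth solution of a quasilinear hyperbolic system can steepen until its gradient is infinite, while the solution itself stays bounded. In one spatial dimension this can be proved by integrating along characteristics. In higher dimensions one also needs energy estimates that survive up to the singular time, and these account for much of the length of the known proofs.

This article concerns systems of the form
\begin{equation}\label{E:SYSTEM}
L^\alpha(\Psi,v)\partial_\alpha\Psi=0,\qquad A^\alpha(\Psi,v)\partial_\alpha v=0
\end{equation}
on $\mathbb{R}\times\Sigma$, where $\Sigma=\mathbb{R}\times\Tor$, $\Psi$ is a scalar, $v$ takes values in $\mathbb{R}^M$, and the matrices $A^\alpha$ are symmetric. Our purpose is to give a simpler proof of the main theorem of Speck \cite{S}. Here is an informal statement; the complete one is Theorem~\ref{T:MAIN}.

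\begin{theorem}[\textbf{Stable shock formation} (rough version)]
Suppose that the transport equation is genuinely nonlinear and that, in the direction $x^1$, $\Psi$ travels faster than $v$. Consider data close to those of a compressive plane wave $\Psi=\Psi(t,x^1)$, $v=0$, of small amplitude and arbitrary slope. Then $\partial\Psi$ blows up in finite time, exactly where the inverse foliation density $\mu$ of the transport characteristics vanishes, and at the rate $1/\mu$. The functions $\Psi$, $v$ and $\partial v$ stay bounded, and they stay smooth in coordinates adapted to the characteristics.
\end{theorem}

\begin{remark}[\textbf{What we take from the literature}]
We use no lemma from \cite{S}. Apart from calculus, Sobolev embedding on a torus and Borel's lemma, the only result that we quote is local existence for the Cauchy problem for symmetric hyperbolic systems (Theorem~\ref{T:LWP}).
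\end{remark}

\subsection{Paper outline}
\begin{itemize}
\item In Sect.~\ref{S:SETUP}, we state the assumptions on the equations and the data.
\item In Sect.~\ref{S:GEO}, we rewrite the equations in terms of the flow map.
\item In Sects.~\ref{S:POINT} and \ref{S:ENERGY}, we prove the pointwise and energy estimates.
\item In Sect.~\ref{S:CONT}, we continue the solution as long as $\mu>0$.
\item In Sect.~\ref{S:MAIN}, we state and prove the main theorem.
\item In Appendix~\ref{S:APP}, we derive some inequalities for commuted equations. Our argument does not need them, but they are among the conclusions in \cite{S}.
\end{itemize}

\subsection{The main ideas behind the proof}
Let $(u,\vartheta)$ label the integral curves of $L$, and let $x(t,u,\vartheta)$ be the flow map. Then $\Psi=\psi(u,\vartheta)$ is known in advance. Put $V=\partial v$, and let $q$ collect $v$, $\partial_\vartheta\psi$, and the deviation of the differential of $x$ from its value for $v=0$. The equations take the form
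\[
\partial_t q=G,\qquad B\,\partial_uV+\mu A^0\partial_tV+B^i\dth{i}V=BH .
\]
All coefficients are smooth functions of $(t,\psi,\partial_u\psi,q,V)$, even at $\mu=0$. The sources $G$ and $H$ vanish when $q=V=0$, and $B$ is positive definite. So the first equation is an ODE on each level set of $u$, and the second is a symmetric hyperbolic system with $u$ as its time variable. Solving the ODE bounds $q$ by $V$, and Gronwall's inequality in $u$ bounds $V$. The only role of $\mu$ in this estimate is that one boundary term has a good sign.

This removes most of the steps in \cite{S}. There is no energy estimate for $\Psi$, and there are no separate evolution equations for $\mu$, the conormal, or the frame. The operators with which we commute also commute with each other, so no vectorfield commutator estimates are needed. There is a single bootstrap assumption. Injectivity of the change of variables follows from monotonicity in one variable, in place of degree theory. The estimates for the geometric quantities of \cite{S} are read off from the chain rule.

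\subsection{Connections to prior work}
The one-dimensional theory goes back to Riemann, Lax \cite{Lax} and John \cite{John}. In higher dimensions, regularizing a shock by a change of coordinates is due to Alinhac \cite{Al1,Al2}, and the description in terms of $\mu$ and $\Rad$ is due to Christodoulou \cite{Ch}. Perturbations of simple plane waves were studied in \cite{SHLW}, and systems with several speeds in \cite{LS,S2}.

The closest work is \cite{S}, which contains the only previous proof of Theorem~\ref{T:MAIN} that we know. Two ideas that are essential here come from it. The first is to treat the Cartesian gradient $V$ as an unknown, which avoids a loss of derivatives. The second is to use the flux of $V$ through the level sets of $u$, which carries no degenerate weight and, by Sobolev embedding on the tori, controls $V$ pointwise.

Treating the coordinate map as an unknown is the point of view of Alinhac's blowup system \cite{Al1}. It is also central to the work of Shkoller--Vicol \cite{SV} and Neal--Shkoller--Vicol \cite{NSV} on the Euler equations. Smoothness in characteristic coordinates up to the shock is proved in \cite{NSV} for the one-dimensional Euler equations, and in \cite{ACG} for general one-dimensional systems near simple waves. Our continuation argument adapts Rendall's reduction of characteristic problems to Cauchy problems \cite{Re}.

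\subsection{Notation and conventions for constants}
Greek indices run over $0,\dots,n$, the index $a$ over $1,\dots,n$, and $i$ over $2,\dots,n$. Repeated indices are summed. The $\partial_\alpha$ are Cartesian derivatives, with $x^0=t$. The symbols $\partial_t,\partial_u,\dth{i}$ always denote derivatives in the geometric coordinates defined below. The standard basis of $\mathbb{R}^n$ is $\be_1,\dots,\be_n$. Subscripts $\Psi$ and $v$ denote partial derivatives of the nonlinearities.

Constants in $C$, $\lesssim$ and $\OO$ may depend on the system, on the number of derivatives, and on upper bounds for the parameters $\mathring A$ and $\Ast^{-1}$ of Subsect.~\ref{SS:DATA}. Constants in $C_\star$ and $\OO_\star$ depend only on the system. None depends on $\alp$, $\eps$ or $U_0$.

\section{Rigorous setup of the problem}\label{S:SETUP}

\subsection{Assumptions on the equations}
The coefficients in \eqref{E:SYSTEM} are smooth, and we assume that
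\begin{equation}\label{E:STRUCT}
\begin{gathered}
L^0\equiv1,\qquad L^1(0,0)=1,\qquad L^1_\Psi(0,0)\neq0,\\
A^0(0,0)\ \text{and}\ (A^0-A^1)(0,0)\ \text{are positive definite}.
\end{gathered}
\end{equation}
We write $L=L^\alpha\partial_\alpha$, $\vec L=(L^1,\dots,L^n)$, $V_\alpha=\partial_\alpha v$ and $V=(V_0,\dots,V_n)$.

\subsection{Geometric coordinates and vectorfields}
The geometric coordinates $(t,u,\vartheta)$ are defined by $Lu=L\vartheta^i=0$, with $u=1-x^1$ and $\vartheta^i=x^i$ at $t=0$. Let $\Upsilon(t,u,\vartheta)=(t,x(t,u,\vartheta))$ be the map to Cartesian coordinates, and let $J$ be its Jacobian determinant. Then $L=\partial_t$ and $\Psi=\psi(u,\vartheta)$. As long as $\Upsilon$ is a diffeomorphism, \eqref{E:SYSTEM} is equivalent to
\begin{equation}\label{E:LAG}
\partial_tx=\vec L(\psi,v),\qquad A^\alpha(\psi,v)\,J\partial_\alpha v=0,\qquad x|_{t=0}=(1-u,\vartheta).
\end{equation}
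By Cramer's rule, $J\partial_\alpha$ is a combination of $\partial_t,\partial_u,\dth{i}$ whose coefficients are polynomials in the first derivatives of $x$.

We set $Y=\partial_ux$, $\Theta_i=\dth{i}x$, $\Theta=(\Theta_2,\dots,\Theta_n)$ and $\be=(\be_2,\dots,\be_n)$. As in \cite{S}, we define
\begin{equation}\label{E:DEFS}
\begin{gathered}
\mu=\frac1{\partial_0u},\qquad \xi_a=\mu\,\partial_au,\qquad \GG=L^1_\Psi\,\xi_1,\qquad \widetilde\GG=-L^1_\Psi(0,0),\\
X=-L^a\partial_a,\qquad \Rad=\mu X,\qquad \Xi=\partial_u-\Rad .
\end{gathered}
\end{equation}
In estimates, $\Xi$ stands for its array of Cartesian components.

Let $\Tan=\{\partial_t,\dth{2},\dots,\dth{n}\}$, and let $P$ denote any element of $\Tan$. We write $\Tan^I$ for the product with multi-index $I$, and $\Tan^k$ for any product of $k$ elements. The symbol $\Tan_*^k$ excludes the single operator $\partial_t$. The symbol $\Full^{k;1}$ denotes a product of $k$ elements of $\Tan\cup\{\Rad\}$ with at most one factor $\Rad$, and $\Full_*^{k;1}$ excludes the single operator $\Rad$. Inside a norm, superscripts $[1,k]$ and $\leq k$ indicate a sum over all such operators of those lengths. We abbreviate $|f|_k=|\Tan^{\leq k}f|$.

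Finally, $\Sigma_t^u=\{t\}\times[0,u]\times\Tor$, $\mathcal P_u^t=[0,t]\times\{u\}\times\Tor$ and $\mathcal T_{t,u}=\{t\}\times\{u\}\times\Tor$. All $L^2$ norms use Lebesgue measure in the geometric coordinates.

\subsection{The data and their size}\label{SS:DATA}

\begin{definition}[\textbf{Data and classical solutions}]\label{D:SOL}
A \emph{data set} consists of a smooth function $\psi$ on $[0,1]\times\Tor$ and a smooth pair $(\mathring x,\mathring v)$ on $[0,T']\times[0,1]\times\Tor$ that satisfies \eqref{E:LAG} to infinite order on the faces $\{t=0\}$ and $\{u=0\}$. Only the Taylor series on these faces matter.

Fix $U_0\in(0,1]$. A \emph{classical solution on $[0,T)$} is a smooth solution of \eqref{E:LAG} on $[0,T)\times[0,U_0]\times\Tor$ that has these Taylor series and for which $\Upsilon$ is a diffeomorphism onto its image. Classical solutions on $[0,T]$ are defined in the same way.
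\end{definition}

In \cite{S} the solution is prescribed along the two hypersurfaces, and is smooth there in Cartesian coordinates. Composing with the flow of $L$ gives a data set in our sense; see also Remark~\ref{R:JETS}.

Fix an integer $N\geq n+5$ and put $m=\lceil N/2\rceil$. Let
\[
\Ast=\sup_{\Sigma_0^1}\,[\GG\Rad\Psi]_-,\qquad T_0=2\Ast^{-1},
\]
where $[f]_-=\max\{-f,0\}$. We assume that $\Ast>0$ and $T'>T_0$. We also assume that
\begin{subequations}\label{E:DATA}
\begin{gather}
\|\Psi\|_{L^\infty(\Sigma_0^1)}\leq\alp,\qquad \|\Rad\Psi\|_{L^\infty(\Sigma_0^1)}\leq\mathring A,\\
\|\Full_*^{[1,m+1];1}\Psi\|_{L^\infty(\Sigma_0^1)},\quad \|\Tan^{\leq m}(v,V)\|_{L^\infty(\Sigma_0^1)}\leq\eps,\label{E:DATAINF}\\
\|\Full_*^{[1,N];1}\Psi\|_{L^2(\Sigma_0^1)},\quad \|\Tan^{\leq N-1}(v,V)\|_{L^2(\Sigma_0^1)}\leq\eps,\\
\|\Tan^{\leq N-1}(v,V)\|_{L^2(\mathcal P_0^{T_0})},\quad \sup_{u\in[0,1]}\|\Tan^{\leq N-2}V\|_{L^2(\mathcal T_{0,u})}\leq\eps .
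\end{gather}
\end{subequations}
If $J$ vanishes on $\{u=0\}$ by time $T_0$, then the norm on $\mathcal P_0$ is taken only up to the first such time. Throughout, $\alp$ is small in terms of the system alone, and $\eps\geq0$ is small in terms of the system, $N$, $\mathring A$ and $\Ast^{-1}$.

These conditions are a subset of those in \cite[Subsect.~5.2]{S}, where $N_{Top}=N$ and $N_{Mid}=m+1$. Plane waves with $v=0$ satisfy them with $\eps=0$.

\section{Geometric constructions}\label{S:GEO}

In this section, we express the geometric quantities and the equations in terms of the flow map.

\subsection{The geometry is algebraic in the flow map}
Let $\mathsf F$ be the matrix with columns $\vec L,\Theta_2,\dots,\Theta_n$. When it is invertible, we can expand
\begin{equation}\label{E:EXPAND}
Y=-\mu\vec L+\chi^i\Theta_i,\qquad \be_a=-\xi_a\vec L+\eta_a^i\Theta_i .
\end{equation}
The coefficients $\xi,\eta$ are smooth functions of $(\Psi,v,\Theta)$, and $\mu,\chi$ are smooth functions of $(\Psi,v,\Theta,Y)$. The next lemma justifies reusing the letters $\mu$ and $\xi$.

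\begin{lemma}[\textbf{Basic identities}]\label{L:ALG}
We have $J=-\mu\det\mathsf F$. Where $J\neq0$, the coefficients $\mu$ and $\xi$ agree with \eqref{E:DEFS}, and
\begin{gather}
\Rad=\partial_u-\chi^i\dth{i},\qquad \partial_0=\partial_t+X,\qquad \partial_a=\xi_aX+\eta_a^i\dth{i},\label{E:FRAME}\\
\mu A^\alpha\partial_\alpha=B\,\partial_u+\mu A^0\partial_t+B^i\dth{i},\label{E:OP}
\end{gather}
where $B=A^0+\xi_aA^a$ and $B^i=\mu\eta_a^iA^a-\chi^iB$ are symmetric. If $B$ is invertible, then
\begin{equation}\label{E:VALG}
V=\sum_{P\in\Tan}f_P(\Psi,v,\Theta)\,Pv
\end{equation}
for smooth matrices $f_P$.
\end{lemma}

\begin{proof}
The formula for $J=\det(Y,\Theta_2,\dots,\Theta_n)$ is immediate. Read as identities between vectorfields, \eqref{E:EXPAND} says that $\partial_u=\mu X+\chi^i\dth{i}$ and $\partial_a=\xi_aX+\eta^i_a\dth{i}$. Also $\partial_0=L+X$ by definition. Applying these to $u$ gives $\partial_0u=Xu=1/\mu$ and $\partial_au=\xi_a/\mu$. This proves \eqref{E:FRAME}, and \eqref{E:OP} follows. The equation for $v$ reads $B\,Xv=-A^0\partial_tv-\eta_a^iA^a\dth{i}v$, which together with \eqref{E:FRAME} gives \eqref{E:VALG}.
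\end{proof}

\begin{remark}[\textbf{The Taylor series are determined by the traces}]\label{R:JETS}
On $\{t=0\}$ this holds because that face is non-characteristic. On $\{u=0\}$, we have $\partial_uv=Y^aV_a$ with $V$ given by \eqref{E:VALG}. So $\partial_u^{j+1}v$ is an affine function of $\partial_u^{j+1}x$, with coefficients involving at most $j$ derivatives of $(x,v)$ in $u$. Differentiating $\partial_tx=\vec L(\psi,v)$ then gives a linear ODE for $\partial_u^{j+1}x$. Thus Definition~\ref{D:SOL} amounts to prescribing $\psi$, $v|_{t=0}$ and $v|_{u=0}$, compatibly at the corner.
\end{remark}

\subsection{The reduced system}
Define $r$, $b$ and $q$ by
\[
x=(1-u,\vartheta)+t\vec L(\psi,0)+r,\qquad b=(t,\psi,\partial_u\psi),\qquad q=(\partial_\vartheta\psi,\ v,\ \partial_ur,\ \partial_\vartheta r).
\]
Then $r=0$ at $t=0$. The vectors
\begin{equation}\label{E:YTHETA}
Y=-\be_1+t\vec L_\Psi(\psi,0)\partial_u\psi+\partial_ur,\qquad
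\Theta_i=\be_i+t\vec L_\Psi(\psi,0)\dth{i}\psi+\dth{i}r
\end{equation}
are smooth functions of $(b,q)$.

At $(\Psi,v,\Theta)=(0,0,\be)$ we have $\det\mathsf F=1$ and $B=A^0-A^1$. By \eqref{E:STRUCT}, there is $\alpha_0>0$, depending only on the system, such that the following hold when $|\Psi|,|v|,|\Theta-\be|\leq\alpha_0$:
\begin{itemize}
\item $\det\mathsf F\geq1/2$, and $A^0$ and $B$ are uniformly positive definite;
\item the matrix $\partial_\vartheta x'$, where $x'=(x^2,\dots,x^n)$, is within $1/2$ of the identity in operator norm.
\end{itemize}
We take $\alp\leq\alpha_0$. We then choose $\delta\in(0,\alpha_0]$, depending on $T_0$, so that these conditions hold on the compact convex set
\[
\KK=\bigl\{(b,q,V):\ 0\leq t\leq T_0,\ |\psi|\leq\alpha_0,\ |\partial_u\psi|\leq\mathring A+1,\ |q|+|V|\leq\delta\bigr\}.
\]
All coefficients in Lemma~\ref{L:ALG} are smooth functions of $(b,q)$ near $\KK$. A classical solution has $J<0$, since $J=-1$ initially. Hence $\mu>0$ wherever it takes values in $\KK$.

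\begin{lemma}[\textbf{The reduced system}]\label{L:SYSTEM}
Let $\mathcal C=B^{-1}(\mu A^0\partial_t+B^i\dth{i})$. A classical solution with values in $\KK$ satisfies
\begin{gather}
\partial_tq=G(b,q,V),\label{E:ODE}\\
(\partial_u+\mathcal C)v=0,\qquad (\partial_u+\mathcal C)V_\alpha=H_\alpha(b,q,V),\label{E:PDE}
\end{gather}
where $G$ and $H$ are smooth near $\KK$ and vanish at $q=V=0$. Moreover, for smooth $h=h(\Psi,v,\Theta)$,
\begin{equation}\label{E:DUH}
\partial_uh=h_\Psi\,\partial_u\psi+h_v\cdot Y^aV_a+h_{\Theta_i}\cdot\dth{i}Y .
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_t\partial_\vartheta\psi=0$ and $\partial_tv=L^\alpha V_\alpha$. For $D\in\{\partial_u,\dth{i}\}$,
\[
\partial_tDr=\bigl\{\vec L_\Psi(\psi,v)-\vec L_\Psi(\psi,0)\bigr\}D\psi+\vec L_v(\psi,v)\cdot V_a\,Dx^a .
\]
This proves \eqref{E:ODE}. Applying $\partial_\alpha$ to the equation for $v$ and using \eqref{E:OP} gives \eqref{E:PDE}, with
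\[
H_\alpha=-B^{-1}\bigl(A^\beta_\Psi\,\mu\partial_\alpha\Psi+\mu A^\beta_v\cdot V_\alpha\bigr)V_\beta .
\]
By \eqref{E:FRAME}, $\mu\partial_\alpha\Psi$ is a smooth function of $(b,q)$. Finally, \eqref{E:DUH} follows from $\partial_uv=Y^aV_a$ and $\partial_u\Theta_i=\dth{i}Y$.
\end{proof}

\subsection{The change of variables map}

\begin{lemma}[\textbf{Injectivity}]\label{L:INJ}
Suppose that $(x,v)$ is smooth on $[0,T]\times[0,U_0]\times\Tor$, that $(b,q,V)$ takes values in $\KK$, and that $\mu>0$. Then $\Upsilon$ is a diffeomorphism onto its image.
\end{lemma}

\begin{proof}
For fixed $(t,u)$, the map $\vartheta\mapsto x'$ lifts to the identity of $\mathbb{R}^{n-1}$ plus a periodic map with Lipschitz constant at most $1/2$. It is therefore a diffeomorphism of $\Tor$, and we can write $x^1=\phi(t,u,x')$. Since $\partial_u\phi=J/\det\partial_\vartheta x'<0$, the point $(t,x)$ determines $u$, and then $\vartheta$.
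\end{proof}

\section{Pointwise estimates}\label{S:POINT}

In this section, we consider a classical solution with values in $\KK$. We measure its distance from a plane wave by
\[
S_k=|q|_k+|V|_k+|\Tan^{[1,k]}\partial_u\psi| .
\]
We define $S_k'$ in the same way, with $|V|_{k-1}$ in place of $|V|_k$ (and $|V|_{-1}=0$). Thus $S_{k-1}\leq S_k'\leq S_k\leq S_k'+|V|_k$. If $S_{\lfloor K/2\rfloor}\leq\Lambda$, then
\begin{equation}\label{E:PRODUCT}
(1+S_{j})S_{l}\leq(1+\Lambda)S_{\max\{j,l\}}\qquad\text{for } j+l\leq K,
\end{equation}
and the same inequality holds with primes.

\subsection{The chain rule and the ODE}

\begin{lemma}[\textbf{Chain rule}]\label{L:CHAIN}
Let $f$ be smooth near $\KK$ and let $|I|=k$. At any point where $S_{\lfloor k/2\rfloor}\leq\Lambda$, we have
\[
\Tan^I[f(b,q,V)]=f_I+\OO(S_k),\qquad
f_I=\begin{cases}\partial_t^k[f(b,0,0)]&\text{if }\Tan^I=\partial_t^k,\\ 0&\text{otherwise}.\end{cases}
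\]
If $f$ does not depend on $V$, then the error is $\OO(S_k')$. The constants depend on $f$, $k$ and $\Lambda$.
\end{lemma}

\begin{proof}
Expand the left-hand side. If $\Tan^I=\partial_t^k$, then there is one term in which every derivative falls on the explicit variable $t$. By the mean value theorem it equals $f_I+\OO(|q|+|V|)$. Any other term is a bounded function times a nonempty product of derivatives of $\psi,\partial_u\psi,q,V$, whose orders are positive and add up to at most $k$. Each such factor is bounded by $S_k$, since $\partial_\vartheta\psi$ is part of $q$. All but one have order at most $k/2$, and so are bounded by $\Lambda$. If $f$ does not depend on $V$, then $V$ never appears.
\end{proof}

\begin{lemma}[\textbf{Integration of the ODE}]\label{L:ODE}
If $S_{\lfloor k/2\rfloor}\leq\Lambda$ up to time $t$, then, with $C$ depending on $k$ and $\Lambda$,
\[
S_k'(t,u,\vartheta)\leq CS_k'(0,u,\vartheta)+C\int_0^t|V|_k(s,u,\vartheta)\,ds .
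\]
\end{lemma}

\begin{proof}
For $|I|\leq k$, \eqref{E:ODE} and Lemma~\ref{L:CHAIN} give $\partial_t\Tan^Iq=\OO(S_k)$. The other functions appearing in $S_k'$ are independent of $t$ or have time derivative bounded by $|V|_k$. Now use $S_k\leq S_k'+|V|_k$ and Gronwall's inequality.
\end{proof}

\subsection{Estimates for the initial data}

\begin{lemma}[\textbf{The size of $S_k$ at $t=0$}]\label{L:DATA}
On $\Sigma_0^1$, the data take values in $\KK$, and
\[
\|S_m\|_{L^\infty(\Sigma_0^1)}+\|S_{N-1}\|_{L^2(\Sigma_0^1)}\lesssim\eps .
\]
\end{lemma}

\begin{proof}
At $t=0$ we have $q=(\partial_\vartheta\psi,v,0,0)$ and $\chi^i=L^i/L^1$. Hence
\begin{equation}\label{E:DUPSI}
\partial_u\psi=\Rad\Psi+(L^i/L^1)(\psi,v)\,\dth{i}\psi .
\end{equation}
The first claim follows. For the second, it suffices to show that
\[
S_k\lesssim|\Full_*^{[1,k+1];1}\Psi|+|(v,V)|_k\qquad(0\leq k\leq N-1).
\]
We use induction on $k$. The bound is clear for $|V|_k$ and for the $\vartheta$-derivatives of $q$. For the $\vartheta$-derivatives of $\partial_u\psi$, differentiate \eqref{E:DUPSI}. In each resulting product, all factors but one have order at most $m$ and are bounded by \eqref{E:DATAINF}. The remaining nonzero terms of $S_k$ are $\Tan^I\partial_tq=\Tan^IG$ with $|I|\leq k-1$. They are $\OO(S_{k-1})$ by Lemma~\ref{L:CHAIN}, whose hypothesis follows from the induction hypothesis and \eqref{E:DATAINF}.
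\end{proof}

\subsection{The geometric quantities}
The next lemma is used only to state the final estimates in terms of $\Rad$, $\mu$ and $\xi$. Define
\[
g(u,\vartheta)=-\frac{L^1_\Psi(\psi,0)}{L^1(\psi,0)}\,\partial_u\psi .
\]

\begin{lemma}[\textbf{The geometric quantities in terms of $S_k$}]\label{L:DICT}
Suppose that $S_m\leq\delta$, and let $h=h(\Psi,v,\Theta)$ be smooth. For $1\leq k\leq N-1$,
\begin{gather}
|\Full_*^{[1,k+1];1}\Psi|+|\Full_*^{[1,k];1}h|+|\Full^{\leq k;1}(v,\Theta-\be)|+|\Tan_*^{[1,k]}\mu|\lesssim S_k',\label{E:DICT1}\\
|\Full^{\leq k;1}V|\lesssim S_k,\qquad |\Tan^{\leq k}\Xi|\lesssim1+S_k'.\label{E:DICT2}
\end{gather}
Moreover, up to errors $\OO(S_1')$,
\begin{equation}\label{E:DICT3}
\begin{gathered}
h=h(\psi,0,\be),\qquad \Rad h=h_\Psi(\psi,0,\be)\,\partial_u\psi,\qquad \xi_a=-\frac{\delta_a^1}{L^1(\psi,0)},\\
\mu=\frac1{L^1(\psi,0)}+tg,\qquad \partial_t\mu=g,\qquad \GG\Rad\Psi=g .
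\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
At $q=0$, \eqref{E:EXPAND} and \eqref{E:YTHETA} give $\Theta=\be$, $\xi_a=-\delta_a^1/L^1(\psi,0)$ and $\mu=1/L^1(\psi,0)+tg$. So at $q=0$, $h$ is independent of $t$ and $\mu$ is affine in $t$. Also $\Xi=\chi^i\Theta_i$ is a function of $(b,q)$. Every assertion not involving $\Rad$ now follows from Lemma~\ref{L:CHAIN} and the definition of $S_k'$.

For a string of length $j$ containing $\Rad$, \eqref{E:FRAME} gives
\[
\Tan^{I}\Rad\Tan^{I'}w=\Tan^{I+I'}\partial_uw-\Tan^I\bigl(\chi^i\dth{i}\Tan^{I'}w\bigr),\qquad |I|+|I'|=j-1 .
\]
By Lemma~\ref{L:CHAIN} and \eqref{E:PRODUCT}, the last term is $\OO(S'_{j-1})$ for $w=\Psi$, $\OO(S_j')$ for $w=h$, and $\OO(S_j)$ for $w=V$. We now consider the first term.
\begin{itemize}
\item For $w=\Psi$ and $j\geq2$, it is bounded by $S'_{j-1}$ by definition.
\item For $w=V$, it is $\Tan^{I+I'}(H-\mathcal CV)=\OO(S_j)$.
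\item For $w=h$, use \eqref{E:DUH}. The last two terms there contribute $\OO(S_j')$. At $q=0$, the term $h_\Psi\partial_u\psi$ equals $h_\Psi(\psi,0,\be)\partial_u\psi$, which is independent of $t$. So it contributes this value plus $\OO(S_0')$ if $j=1$, and $\OO(S_{j-1}')$ if $j\geq2$.
\end{itemize}
This proves the formula for $\Rad h$. The formula for $\GG\Rad\Psi$ is a consequence. For $h=v$ and $h=\Theta-\be$, the leading terms of $h$ and $\Rad h$ vanish, which completes \eqref{E:DICT1}.
\end{proof}

\section{Energy estimates}\label{S:ENERGY}

In this section, we prove the one PDE estimate of the article. We prove it at every order $K\geq N$, since this costs nothing and yields smoothness up to the shock. Put
\begin{align*}
\mathcal I_K={}&\|S_{K-1}\|_{L^2(\Sigma_0^1)}+\|S_{\lceil K/2\rceil}\|_{L^\infty(\Sigma_0^1)}\\
&+\bigl\||(v,V)|_{K-1}\bigr\|_{L^2(\mathcal P_0^T)}+\sup_{u}\bigl\||V|_{K-2}\bigr\|_{L^2(\mathcal T_{0,u})} .
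\end{align*}
By \eqref{E:DATA} and Lemma~\ref{L:DATA}, $\mathcal I_N\lesssim\eps$.

\subsection{The main a priori estimate}

\begin{proposition}[\textbf{The main a priori estimate}]\label{P:ENERGY}
Let $K\geq N$ and $T\leq T_0$. Consider a classical solution on $[0,T]$ with values in $\KK$ and with $S_{\lfloor K/2\rfloor}\leq\Lambda$. Then, for $t\leq T$ and $u\leq U_0$,
\begin{equation}\label{E:APRIORI}
\begin{split}
\bigl\|\sqrt\mu\,|(v,V)|_{K-1}\bigr\|_{L^2(\Sigma_t^u)}&+\bigl\||(v,V)|_{K-1}\bigr\|_{L^2(\mathcal P_u^t)}\\
&+\|S'_{K-1}\|_{L^2(\Sigma_t^u)}+\|S_{\lceil K/2\rceil}\|_{L^\infty(\Sigma_t^u)}\leq C\,\mathcal I_K .
\end{split}
\end{equation}
The constant depends on $K$ and $\Lambda$, but not on $T$ or on a lower bound for $\mu$.
\end{proposition}

\begin{proof}
\noindent\underline{\textbf{The $L^2$ bounds}}.
Let $w$ be $v$ or one of the $V_\alpha$, and let $W=\Tan^Iw$ with $|I|\leq K-1$. Apply $\Tan^I$ to \eqref{E:PDE}. It commutes with $\partial_u$, and $\Tan^IH=\OO(S_{K-1})$ by Lemma~\ref{L:CHAIN}. The commutator $[\mathcal C,\Tan^I]w$ is a sum of terms $\Tan^j[f(b,q)]\,\Tan^lw$ with $1\leq j,l\leq K-1$ and $j+l\leq K$. By Lemma~\ref{L:CHAIN} and \eqref{E:PRODUCT}, these are also $\OO(S_{K-1})$. Therefore
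\[
B\,\partial_uW+\mu A^0\partial_tW+B^i\dth{i}W=\OO(S_{K-1}).
\]
The matrices $\partial_t(\mu A^0)$ and $\dth{i}B^i$ are bounded by Lemma~\ref{L:CHAIN}. So is $\partial_uB$, by \eqref{E:DUH}, because $B$ depends only on $(\Psi,v,\Theta)$. Taking the inner product with $2W$ gives
\[
\partial_u\langle BW,W\rangle+\partial_t\langle\mu A^0W,W\rangle+\dth{i}\langle B^iW,W\rangle=\OO(S_{K-1}^2).
\]
Fix $t$, and let $E(u)$ and $F(u)$ be the squares of the first two norms in \eqref{E:APRIORI}. Integrate over $[0,t]\times[0,u]\times\Tor$ and sum over $I$ and $w$. Since $A^0$ and $B$ are positive definite and $\mu>0$, we get
\[
E(u)+F(u)\leq C\mathcal I_K^2+C\int_0^u\|S_{K-1}\|^2_{L^2(\mathcal P_{u'}^t)}\,du'.
\]
By Lemma~\ref{L:ODE} and the Cauchy--Schwarz inequality,
\[
\|S_{K-1}\|^2_{L^2(\mathcal P_{u'}^t)}+\|S'_{K-1}\|^2_{L^2(\mathcal T_{t,u'})}\leq C\|S_{K-1}\|^2_{L^2(\mathcal T_{0,u'})}+CF(u').
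\]
Thus $E(u)+F(u)+\|S'_{K-1}\|^2_{L^2(\Sigma_t^u)}\leq C\mathcal I_K^2+C\int_0^uF$. Gronwall's inequality in $u$ gives the three $L^2$ bounds.

\medskip
\noindent\underline{\textbf{The $L^\infty$ bound}}.
Integration in $t$ gives
\[
\bigl\||V|_{K-2}\bigr\|_{L^2(\mathcal T_{t,u})}\leq\bigl\||V|_{K-2}\bigr\|_{L^2(\mathcal T_{0,u})}+C\sqrt{F(u)}\leq C\mathcal I_K .
\]
Since $K\geq n+5$, we have $\lceil K/2\rceil+\lfloor(n+1)/2\rfloor\leq K-2$. Sobolev embedding on $\Tor$ therefore yields $|V|_{\lceil K/2\rceil}\leq C\mathcal I_K$. Lemma~\ref{L:ODE} then gives the same bound for $S_{\lceil K/2\rceil}$.
\end{proof}

\subsection{Closing the bootstrap argument}

\begin{corollary}[\textbf{Bounds, uniqueness and smoothness up to the final time}]\label{C:BOOT}
Let $0<T\leq T_0$. There is at most one classical solution on $[0,T)$. It takes values in $\KK$ and satisfies \eqref{E:APRIORI} with $K=N$ and right-hand side $C\eps$. Moreover, $x$, $v$ and $V$ extend smoothly to $[0,T]\times[0,U_0]\times\Tor$.
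\end{corollary}

\begin{proof}
\noindent\underline{\textbf{Bounds}}.
The bootstrap assumption is $S_m\leq\delta$. It holds strictly at $t=0$ by Lemma~\ref{L:DATA}. While it holds, the solution takes values in $\KK$, and Proposition~\ref{P:ENERGY} with $K=N$ improves it to $S_m\leq C\eps\leq\delta/2$. By continuity it holds on $[0,T)$.

\medskip
\noindent\underline{\textbf{Uniqueness}}.
Take two solutions on a compact time interval, and let $Z=(q-\tilde q,V-\tilde V)$. They have the same $b$ and the same data, and
\[
\partial_t(q-\tilde q)=\OO(|Z|),\qquad(\partial_u+\mathcal C)(V-\tilde V)=\OO(|Z|).
\]
The proof of the $L^2$ bounds, with $I=0$ and $|Z|$ in place of $S_{K-1}$, gives $Z=0$. So $v=\tilde v$, and then $x=\tilde x$.

\medskip
\noindent\underline{\textbf{Smoothness}}.
Each $\mathcal I_K$ stays bounded as the final time increases to $T$. Indeed, the data are smooth, and $V$ is given on $\mathcal P_0$ by \eqref{E:VALG}. Since $\lceil K/2\rceil=\lfloor(K+1)/2\rfloor$, the conclusion of Proposition~\ref{P:ENERGY} at order $K$ supplies its hypothesis at order $K+1$. So all $\Tan$-derivatives of $(q,V)$ are bounded on $[0,T)$.

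Suppose that the same is true of $\partial_u^l(q,V)$ for $l\leq j$. By \eqref{E:PDE}, it is true of $\partial_u^{j+1}V$. By \eqref{E:ODE}, $\partial_u^{j+1}q$ solves a linear ODE in $t$ whose coefficients and source have bounded $\Tan$-derivatives of all orders. Gronwall's inequality shows that it has the same property. Hence all derivatives of $(q,V)$ are bounded, and so are those of $x$, by \eqref{E:LAG}.
\end{proof}

\section{Continuation of the solution}\label{S:CONT}

We use the following classical result; see \cite{Kato}, \cite[Chapter~2]{Majda} or \cite[Chapter~16]{Taylor}. By finite speed of propagation, the version on $\Sigma$ follows from the version on a large torus.

\begin{theorem}[\textbf{Local existence}]\label{T:LWP}
Let $\mathcal A^\alpha(W)$ be smooth symmetric matrices on an open set $\mathcal U\ni0$, with $\mathcal A^0$ positive definite. Let $W_0\in C_c^\infty(\Sigma;\mathcal U)$, and let $f$ be smooth and compactly supported on $[T,T+\Delta]\times\Sigma$. After decreasing $\Delta>0$, the problem
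\[
\mathcal A^\alpha(W)\partial_\alpha W=f,\qquad W|_{t=T}=W_0
\]
has a smooth, compactly supported solution on $[T,T+\Delta]\times\Sigma$.
\end{theorem}

We apply it to $W=(\Psi,v)$ and $\mathcal A^\alpha=\operatorname{diag}(L^\alpha,A^\alpha)$. The data on $\{u=0\}$ are imposed through the source term, following the idea of \cite{Re}.

\begin{proposition}[\textbf{Continuation}]\label{P:CONT}
Let $0\leq T\leq T_0$. A classical solution on $[0,T]$ with values in $\KK$ extends to a classical solution on $[0,T+\Delta]$ for some $\Delta>0$. For $T=0$, this means that a classical solution exists for a short time.
\end{proposition}

\begin{proof}
\noindent\underline{\textbf{An approximate solution}}.
Extend the data smoothly to $u\in\mathbb{R}$. The difference $(x,v)-(\mathring x,\mathring v)$ vanishes to infinite order at $u=0$. Extend it by zero to $u\leq0$. Then, by Borel's lemma, extend it smoothly to $u>U_0$ and $t>T$, keeping it zero for $u\leq0$. Adding back the data gives a pair $(\hat x,\hat v)$ that continues the solution and satisfies \eqref{E:LAG} to infinite order on $\{u=0\}$. If $T=0$, take $(\hat x,\hat v)=(\mathring x,\mathring v)$.

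The map $(t,\hat x)$ embeds a neighborhood of $\Sigma_T^{U_0}$. Push $(\psi,\hat v)$ forward by this map, and multiply by a cutoff with values in $[0,1]$ that equals $1$ near the image of $\Sigma_T^{U_0}$. This gives a compactly supported function $\hat W$ on $[T,T+\Delta]\times\Sigma$ with $\mathcal A^0(\hat W)$ positive definite.

Let $\Gamma$ be the image of $\{u=0,\ T\leq t\leq T+\Delta\}$. For small $\Delta$, the cutoff equals $1$ near $\Gamma$, and $\mu$ and $B$ are positive on $\Gamma$. As in Lemma~\ref{L:INJ}, $\Gamma$ is a graph $x^1=\phi(t,x')$, and $\Omega=\{x^1\geq\phi\}$ is the side on which $u\leq0$. The residual $\hat f=\mathcal A^\alpha(\hat W)\partial_\alpha\hat W$ vanishes to infinite order on $\Gamma$. Hence $f=\mathbf 1_\Omega\hat f$ is smooth.

\medskip
\noindent\underline{\textbf{An exact solution}}.
Let $W$ be given by Theorem~\ref{T:LWP} with this $f$ and with $W_0=\hat W|_{t=T}$. In $\Omega$,
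\[
\mathcal A^\alpha(\hat W)\partial_\alpha(W-\hat W)=\OO(|W-\hat W|).
\]
The outward conormal of $\Omega$ along $\Gamma$ is a positive multiple of $\lambda=(1,\xi)$, and $\mathcal A^\alpha(\hat W)\lambda_\alpha=\operatorname{diag}(0,B)\geq0$ there. The basic $L^2$ energy inequality on $\Omega$ therefore gives $W=\hat W$ in $\Omega$. So $W-\hat W$ vanishes to infinite order on $\Gamma$, and $W$ solves \eqref{E:SYSTEM} in $\{x^1\leq\phi\}$.

For $t\geq T$, define $x$ by flowing $x(T,\cdot)$ along $\vec L(W)$, and define $v$ by evaluating the $v$-component of $W$ at $(t,x)$. The flow consists of diffeomorphisms and preserves $\Gamma$. So $\Upsilon$ remains a diffeomorphism, the curves with $u\geq0$ stay in $\{x^1\leq\phi\}$, and \eqref{E:LAG} holds. Since $\{t=T\}$ is non-characteristic, the new and old pieces have the same Taylor series there. Finally, $\partial_t\hat x-\vec L(W(t,\hat x))=\OO(u^k)$ for every $k$. By Gronwall's inequality, $x-\hat x$ vanishes to infinite order at $u=0$, and hence so does $v-\hat v$. Thus the data are attained.
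\end{proof}

\section{The main theorem}\label{S:MAIN}

\begin{theorem}[\textbf{Stable shock formation}]\label{T:MAIN}
Assume \eqref{E:STRUCT}, let $N\geq n+5$ and $m=\lceil N/2\rceil$, and consider data satisfying \eqref{E:DATA}. Suppose that $\alp$ is sufficiently small, and that $\eps$ is sufficiently small in terms of $\mathring A$ and $\Ast^{-1}$. For $U_0\in(0,1]$, let $T_*$ be the supremum of the times $T$ such that a classical solution exists on $[0,T)$. Put
\[
\mathcal D=[0,\min\{T_*,2\Ast^{-1}\}]\times[0,U_0]\times\Tor .
\]
The following conclusions hold, with constants independent of $U_0$.

\medskip
\noindent\underline{\textbf{Regularity}}.
We have $T_*>0$. The solution is unique on $\mathcal D$. The functions $\Psi$, $v$, $V$, $\mu$, $\xi$, $\Theta$, $L^a$, $X^a$, $\Rad^a$, $\Xi$ and all their $\Full$-derivatives extend to $C^\infty$ functions of $(t,u,\vartheta)$ on $\mathcal D$.

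\medskip
\noindent\underline{\textbf{Dichotomy}}.
Exactly one of the following occurs.
\begin{enumerate}
\item[\textbf{I)}] $T_*>2\Ast^{-1}$, and $\min_{\mathcal D}\mu>0$.
\item[\textbf{II)}] $T_*\leq2\Ast^{-1}$, and $T_*$ is the first time at which $\min_{\Sigma_t^{U_0}}\mu$ vanishes.
\end{enumerate}
If $U_0=1$, then case \textbf{II)} occurs, and
\begin{equation}\label{E:LIFE}
T_*=\bigl\{1+\OO_\star(\alp)+\OO(\eps)\bigr\}\Ast^{-1}.
\end{equation}

\medskip
\noindent\underline{\textbf{$L^2$ estimates}}.
In both cases, throughout $\mathcal D$,
\begin{gather}
\|\Full_*^{[1,N];1}\Psi\|_{L^2(\Sigma_t^u)}+\|\sqrt\mu\,\Tan^{\leq N-1}(v,V)\|_{L^2(\Sigma_t^u)}+\|\Tan^{\leq N-1}(v,V)\|_{L^2(\mathcal P_u^t)}\leq C\eps,\label{E:L2A}\\
\|\Tan_*^{[1,N-1]}\mu\|_{L^2(\Sigma_t^u)}+\|\Full_*^{[1,N-1];1}\xi\|_{L^2(\Sigma_t^u)}+\|\Full^{\leq N-1;1}(\Theta-\be)\|_{L^2(\Sigma_t^u)}\leq C\eps.\label{E:L2B}
\end{gather}

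\medskip
\noindent\underline{\textbf{Pointwise estimates}}.
In both cases, throughout $\mathcal D$,
\begin{gather}
|\Full_*^{[1,m+1];1}\Psi|+|\Full^{\leq m;1}(v,V,\Theta-\be)|+|\Full_*^{[1,m];1}\xi|+|\Tan_*^{[1,m]}\mu|\leq C\eps,\label{E:INFA}\\
|\Psi|\leq\alp,\qquad |\xi_a+\delta_a^1|\leq C_\star\alp\,\delta_a^1+C\eps,\qquad |\Tan^{\leq m}\Xi|\leq C,\label{E:INFB}\\
(\Rad\Psi,\Rad\xi,\GG)=(\Rad\Psi,\Rad\xi,\GG)|_{t=0}+\OO(\eps),\qquad \GG=\widetilde\GG+\OO_\star(\alp)+\OO(\eps),\label{E:INFC}\\
L\mu=[\GG\Rad\Psi]_{t=0}+\OO(\eps),\qquad \mu=1+t\,[\GG\Rad\Psi]_{t=0}+\OO_\star(\alp)+\OO(\eps).\label{E:MU}
\end{gather}
Here the values at $t=0$ are taken at the same $(u,\vartheta)$. The inequalities of Lemma~\ref{L:COMM} also hold.

\medskip
\noindent\underline{\textbf{The singularity}}.
The Euclidean length of $X$ lies between $C^{-1}$ and $C$. At every point of $\mathcal D$ with $0<\mu<1/4$,
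\begin{equation}\label{E:BLOW}
\frac{\Ast}{4|\widetilde\GG|\,\mu}\leq|X\Psi|\leq\frac{\mathring A+C\eps}{\mu}.
\end{equation}
In case \textbf{II)}, $X\Psi$ therefore blows up like $1/\mu$ in a past neighborhood of each point of $\Sigma_{T_*}^{U_0}$ where $\mu=0$. It is finite at all other points of $\Sigma_{T_*}^{U_0}$.
\end{theorem}

\begin{proof}
\noindent\underline{\textbf{Regularity and dichotomy}}.
Lemma~\ref{L:DATA} and Proposition~\ref{P:CONT} give $T_*>0$. Let $T=\min\{T_*,T_0\}$. By Corollary~\ref{C:BOOT}, there is a unique classical solution on $[0,T)$, and it extends smoothly to $\mathcal D$ with values in $\KK$. The listed quantities and the coefficients of $\Rad=\partial_u-\chi^i\dth{i}$ are smooth functions of $(b,q,V)$, so they extend as well.

Suppose that $\mu>0$ on $\mathcal D$. By Lemma~\ref{L:INJ}, we have a classical solution on $[0,T]$, and Proposition~\ref{P:CONT} gives $T_*>T$. So $T=T_0$, and we are in case \textbf{I)}. Otherwise $\mu$ is positive for $t<T$ and vanishes somewhere at $t=T$. Then $J$ vanishes there too, so $T_*=T$, and we are in case \textbf{II)}.

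\medskip
\noindent\underline{\textbf{The estimates}}.
Corollary~\ref{C:BOOT} gives \eqref{E:APRIORI} with $K=N$ and right-hand side $C\eps$. Insert it into Lemma~\ref{L:DICT}. Taking $k=N-1$ gives \eqref{E:L2A} and \eqref{E:L2B}. Taking $k=m$ gives \eqref{E:INFA} and the bound for $\Xi$. The rest of \eqref{E:INFB}--\eqref{E:MU} follows from \eqref{E:DICT3}, with $h=\Psi$, $\xi$ and $\GG$, and from $|\psi|\leq\alp$.

\medskip
\noindent\underline{\textbf{The shock}}.
Let $U_0=1$. By \eqref{E:MU} and the definition of $\Ast$,
\[
\min_{\Sigma_t^1}\mu=1-t\Ast+\OO_\star(\alp)+\OO(\eps).
\]
The right-hand side is negative at $t=2\Ast^{-1}$, which excludes case \textbf{I)}. The left-hand side vanishes at $t=T_*$, which gives \eqref{E:LIFE}.

Now let $U_0$ be arbitrary, and suppose that $\mu<1/4$ at some point. By \eqref{E:INFC} and \eqref{E:MU}, we have $t\,\GG\Rad\Psi\leq-2/3$ and $|\GG|\leq\frac43|\widetilde\GG|$ at that point. Since $t\leq2\Ast^{-1}$, it follows that $|\Rad\Psi|\geq\Ast/(4|\widetilde\GG|)$. Also $|\Rad\Psi|\leq\mathring A+C\eps$ everywhere, by \eqref{E:INFC}. Dividing by $\mu$ proves \eqref{E:BLOW}, and shows that $X\Psi$ is finite where $\mu>0$. Finally, the length of $X$ is $|\vec L(\Psi,v)|$, which is bounded above and below by \eqref{E:STRUCT}.
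\end{proof}

\begin{remark}[\textbf{Comparison with the statement in \cite{S}}]
We use the numbering of the September 2017 arXiv version, in which the main result is Theorem~10.1. The energy $\mathbb Q$ of Proposition~8.6 there is comparable to the supremum of the square of the left-hand side of \eqref{E:L2A}. The estimates of Lemma~6.4, Proposition~6.5 and Corollary~8.8 there follow at once from \eqref{E:INFA}--\eqref{E:MU} and Lemma~\ref{L:COMM}. Smoothness on the closed set $\mathcal D$ is stronger than the extension property stated there.

In that version, the lower bound corresponding to \eqref{E:BLOW} is printed with $\Ast$ in the denominator. This is a misprint. The bound is deduced from Lemma~6.8 of \cite{S}, which has $\Ast$ in the numerator, and as printed it would contradict the upper bound in \eqref{E:BLOW} for plane waves of small slope.
\end{remark}

\appendix

\section{Pointwise inequalities for the commuted equations}\label{S:APP}

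The inequalities below drive the energy estimates in \cite{S}. Here they are consequences of the bounds \eqref{E:INFA}--\eqref{E:MU} and the Leibniz rule. Let $\gamma=(\Psi,v,V,\xi,\Theta)$ and
\[
R_k=|\Full_*^{[1,k];1}\Psi|+|\Tan^{[1,k-1]}(v,V)|+|\Full_*^{[1,k-1];1}(\xi,\Theta)|+|\Tan_*^{[1,k-1]}\mu| .
\]

\begin{lemma}[\textbf{Commuted equations}]\label{L:COMM}
For $1\leq k\leq N$, the following hold on $\mathcal D$, with $k\leq N-1$ in \eqref{E:C2} and $k\geq2$ in \eqref{E:C5}:
\begin{align}
|\Full^{k;1}v|+|\mu A^\alpha\partial_\alpha\Tan^{k-1}V|&\lesssim R_k+|V|,\label{E:C1}\\
|\Full^{k;1}V|&\lesssim R_k+|V|+|V|_k,\label{E:C2}\\
|L\Full^{k;1}\Psi|+|\mu A^\alpha\partial_\alpha\Tan^{k-1}v|&\lesssim R_k,\label{E:C3}\\
|L\Full^{k-1;1}(\xi,\Theta)|&\lesssim R_k+|V|,\label{E:C4}\\
|L\Tan^{k-1}\mu|&\lesssim|\Full_*^{[1,k];1}\Psi|+|\Tan^{[1,k-1]}\gamma|+|\Tan_*^{[1,k-1]}\mu|,\label{E:C5}\\
|L\Tan^{k-1}\Xi|&\lesssim1+|\Xi|_{k-1}+|\Full_*^{[1,k];1}\Psi|+|\Tan^{[1,k-1]}(\mu,\gamma)|.\label{E:C6}
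\end{align}
\end{lemma}

\begin{proof}
Write $\ff$ for any smooth function of $\gamma$, and suppress sums. Lemmas~\ref{L:ALG} and \ref{L:SYSTEM} give $\mu A^\alpha\partial_\alpha=B(\Rad+\mu\ff P)$ and
\begin{equation}\label{E:ID1}
\begin{gathered}
Pv=\ff V,\qquad \Rad v=\mu\ff V,\qquad V=\ff Pv,\qquad L(\xi,\Theta)=\ff P\Psi+\ff V,\\
(\Rad+\mu\ff P)v=0,\qquad(\Rad+\mu\ff P)V=(\ff\Rad\Psi+\mu\ff P\Psi+\mu\ff V)V .
\end{gathered}
\end{equation}
Applying $P$ to the first identity in \eqref{E:EXPAND} gives $(P\chi^i)\Theta_i-(P\mu)\vec L=\mu P\vec L+\Rad Px$. Since $\mathsf F$ is invertible,
\begin{equation}\label{E:ID2}
L(\mu,\chi)=\ff\Rad\Psi+\mu\ff V,\qquad \partial_\vartheta\chi=\mu\ff P\Psi+\mu\ff V+\ff\Rad\Theta .
\end{equation}
Also $[P,\Rad]=-(P\chi^i)\dth{i}$.

We expand each left-hand side into products using these identities. Give a factor a weight equal to its number of derivatives, less one if it is a derivative of $\Psi$. The weights in each product add up to at most $k\leq N$. So all factors but one have weight at most $m$, and are bounded by \eqref{E:INFA}--\eqref{E:MU}. A product is therefore controlled by a given right-hand side under two conditions:
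\begin{enumerate}
\item[(i)] each factor is controlled by that right-hand side, or is one of the bounded quantities $\gamma$, $\mu$, $L\mu$, $\Rad\gamma$;
\item[(ii)] at least one factor is controlled by that right-hand side.
\end{enumerate}
For the right-hand side $R_k$, condition (i) holds for all factors that arise by applying $\Tan^{\leq k-1}$ to $\gamma$, $\mu$, $P\Psi$, $\Rad\Psi$ or $L\chi$, or by applying $\Tan^{\leq k-2}$ to $\partial_\vartheta\chi$. It remains to find a factor as in (ii).

\medskip
\noindent\underline{\textbf{Estimates for $v$ and $V$}}.
Let $w$ be $v$ or $V$. Moving $\Rad$ within a string of length $k$ applied to $w$ produces terms $\Tan^{j}P\chi\cdot\Tan^{l}\partial_\vartheta w$ with $j+l=k-2$. These contain a factor $\Tan^{[1,k-1]}w$, and so do the terms of $[\mu\ff P,\Tan^{k-1}]w$. All are therefore $\OO(R_k)$. What is left is obtained by applying $\Tan^{k-1}$ to \eqref{E:ID1}. The resulting products contain a factor $\Tan^{\leq k-1}V$, or $\Tan^{\leq k}V$ in the case of \eqref{E:C2}. This proves \eqref{E:C1}, \eqref{E:C2}, and the bound for $v$ in \eqref{E:C3}.

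\medskip
\noindent\underline{\textbf{Estimates for $\Psi$, $\xi$ and $\Theta$}}.
The operator $L$ commutes with strings that do not contain $\Rad$. For the others,
\[
L\Tan^I\Rad\Tan^{I'}w=\Tan^I\Rad\Tan^{I'}Lw-\Tan^I\bigl((L\chi^i)\dth{i}\Tan^{I'}w\bigr).
\]
Each product in the last term contains a factor $\Tan^{[1,k]}\Psi$ in the case of \eqref{E:C3}, and $\Tan^{[1,k-1]}(\xi,\Theta)$ in the case of \eqref{E:C4}. Since $L\Psi=0$, this proves \eqref{E:C3}. For \eqref{E:C4} we must also bound $\Full^{k-1;1}(\ff P\Psi+\ff V)$. Each product here contains a factor $\Full^{\leq k-1;1}P\Psi$ or $\Full^{\leq k-1;1}V$. The derivatives of $v$ and $V$ that occur are $\OO(R_k+|V|)$ by \eqref{E:C1} and \eqref{E:C2}, so (i) and (ii) hold.

\medskip
\noindent\underline{\textbf{Estimates for $\mu$ and $\Xi$}}.
Apply $\Tan^{k-1}$ to $L\mu=\ff\Rad\Psi+\mu\ff V$. When $k\geq2$, each product contains a factor $\Tan^{[1,k-1]}(\gamma,\Rad\Psi)$ or $V$, and $|V|\lesssim|\Tan^{[1,1]}v|$ by \eqref{E:ID1}. This gives \eqref{E:C5}. Finally, $\Xi=\chi^i\Theta_i$ and $\chi^i=\eta_a^i\Xi^a$, so
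\[
L\Xi=\ff\Rad\Psi+\mu\ff V+(\ff P\Psi+\ff V)\,\Xi .
\]
Applying $\Tan^{k-1}$ gives \eqref{E:C6}. Condition (ii) is not needed here, because the right-hand side contains $1$.
\end{proof}

\end{document}
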